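\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{openproblem}{Open Problem}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}

\begin{document}

\title{Greedy certification with an NP oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanc, Koch, Lange, Strassle, and Tan showed that a $\BPP^{\NP}$ algorithm, given a circuit for a function $f$ of certificate complexity $k$ and an input $x^\star$, can find a certificate of size $O(k^5)$ for $f$'s value at $x^\star$. We give a two-paragraph proof of a stronger statement: a deterministic greedy algorithm finds one of size at most $k^2$. The oracle is only asked whether a given set is a certificate. The analysis adapts an argument of Nisan and uses nothing beyond the definition of a certificate.

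We then show that the exponent $2$ is optimal: finding certificates of size $k^{2-\eps}$ is $\NP^{\NP}$-hard. The same reduction gives a self-contained proof of the second theorem of Blanc et al., on the inapproximability of the smallest certificate at a given input.
\end{abstract}

\section{Introduction}

Let $f:\zo^n\to\zo$ and $x\in\zo^n$. A set $S\subseteq[n]$ is a {\sl certificate} for $f$ at $x$ if every $y$ that agrees with $x$ on $S$ has $f(y)=f(x)$. The least size of such a set is $\Cert(f,x)$, and the {\sl certificate complexity} of $f$ is $\Cert(f)=\max_x\Cert(f,x)$. This paper is about the following task.

\begin{quote}
{\bf Certification Problem:} From a circuit for $f$ and a point $x^\star$, compute a certificate for $f$ at $x^\star$ whose size is polynomial in $\Cert(f)$.
\end{quote}

\paragraph{Prior certification algorithms.}
Efficient algorithms are known when $f$ is monotone~\cite{Val84,BKLT22,GM22}. For general circuits the problem is $\NP$-hard, and this led Blanc, Koch, Lange, Strassle, and Tan~\cite{BKLST23} to allow an $\NP$ oracle. Their main theorem is a randomized polynomial-time oracle algorithm that w.h.p.\ returns a certificate of size $O(\Cert(f)^5)$.

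Their proof has three stages. A potential argument, based on the OSSS inequality~\cite{OSSS05} and on the quadratic relation between decision tree depth and certificate complexity, shows that randomly fixing influential variables soon makes $f$ constant. These variables are then located by estimating ``balanced influences'' through uniform generation of $\NP$ witnesses~\cite{JVV86,BGP00}. This certifies some input, and an outer loop turns that into a certificate for $x^\star$. We know of no later proof.

\subsection{Our results}

Our main result dispenses with all three stages. It also removes the randomness and lowers the exponent from $5$ to $2$.

\begin{theorem}\label{thm:alg}
A deterministic polynomial-time algorithm with an $\NP$ oracle, given a circuit for $f:\zo^n\to\zo$ and a point $x^\star\in\zo^n$, returns a certificate $S$ for $f$ at $x^\star$ with
\[ |S|\;\le\;\Cert(f)\cdot\Cert(f,x^\star)\;\le\;\Cert(f)^2. \]
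\end{theorem}

As in~\cite{BKLST23}, the algorithm is not told $\Cert(f)$. The whole proof is in Section~\ref{sec:alg}, which relies on no other result.

\paragraph{Barriers to smaller certificates.}
The second theorem of~\cite{BKLST23} says that $\Cert(f,x^\star)$ is hard to approximate. It is derived there from two substantial results: the inapproximability of {\sc Monotone Minimum Weight Word}~\cite{Uma99,TUZ01} and the bit-fixing dispersers of Gabizon and Shaltiel~\cite{GS12}. We prove it directly from $\exists\forall$-{\sc Sat}, using neither.

\begin{theorem}[\cite{BKLST23}]\label{thm:instance}
Fix $\eps\in(0,1)$. On input a circuit for $f:\zo^n\to\zo$, a point $x^\star$, and an integer $k$, it is $\NP^{\NP}$-hard to tell apart
\begin{itemize}[noitemsep]
\item[$\circ$] \textnormal{YES:} $\Cert(f,x^\star)\le k$;
\item[$\circ$] \textnormal{NO:} $\Cert(f,x^\star)>k\cdot n^{1-\eps}$.
\end{itemize}
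\end{theorem}

In the YES case our reduction gives small certificates at {\sl every} $1$-input. This yields a lower bound matching Theorem~\ref{thm:alg}, which to our knowledge is new.

\begin{theorem}\label{thm:tight}
Fix $\eps\in(0,1)$. On input a circuit for $f$, a point $x^\star$, and an integer $k$, it is $\NP^{\NP}$-hard to tell apart
\begin{itemize}[noitemsep]
\item[$\circ$] \textnormal{YES:} $\Cert(f)\le k$;
\item[$\circ$] \textnormal{NO:} $\Cert(f,x^\star)>k^{2-\eps}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:tight}
Unless $\NP^{\NP}\subseteq\BPP^{\NP}$, there is no $\eps>0$ for which a $\BPP^{\NP}$ certification algorithm achieves size $O(\Cert(f)^{2-\eps})$.
\end{corollary}

Under this assumption, the first open problem of~\cite{BKLST23}, which asks for size $O(\Cert(f))$, has a negative answer.

\section{Proof overviews}

\subsection{Overview of the proof of Theorem~\ref{thm:alg}}

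\paragraph{Maximal non-certificates.}
A natural plan is to shrink $[n]$ to a minimal certificate. As~\cite{BKLST23} point out, the result can be exponentially larger than $\Cert(f)$. We go in the other direction and grow a {\sl maximal non-certificate} $T$. The complement of $T$ has at most $\Cert(f)$ elements, and it meets every certificate at $x^\star$. We add this complement to our set and repeat.

\paragraph{Where the idea comes from.}
The complement of $T$ is a minimal sensitive block at $x^\star$. The counting is that of Nisan's proof that certificate complexity is at most sensitivity times block sensitivity~\cite{Nis91} (see also~\cite{BdW02}), which takes the union of a maximal family of disjoint minimal blocks. In explainable machine learning these blocks are called contrastive explanations. Their hitting-set duality with certificates, and their computation by oracle calls, appear in~\cite{INAM20}, and they are used to bound the smallest certificate from below in~\cite{BK23}. Our contribution here is the observation that Nisan's construction can be run with certificate tests alone, and that doing so solves the certification problem.

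\subsection{Overview of the proofs of Theorems~\ref{thm:instance} and~\ref{thm:tight}}

\paragraph{Witnesses as sets.}
We start from a sentence $\exists a\,\forall b\;\varphi(a,b)$. Following Umans~\cite{Uma99}, we encode each candidate $a$ by a small set $W(a)$, in such a way that even a fairly large set contains few encodings. The code and its list-size bound are a variant of those of Guruswami, Umans, and Vadhan~\cite{GUV09}, which build on~\cite{PV05,GR08}. Decoding is by prefix search, as in~\cite{KM93}.

\paragraph{The reduction.}
The variables are grouped into cells, and $W(a)$ is a set of cells. The function is $0$ when the nonblank cells form a linked list that refutes every $a$ for which $W(a)$ is blank. If the sentence is false, such a list can be routed around any moderately large set of fixed cells. If $a^\star$ is a true witness, keeping $W(a^\star)$ blank rules out every list. The pointers make each defect of a list visible in a few cells, a use of pointers familiar from G\"o\"os, Pitassi, and Watson~\cite{GPW18}.

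\section{Discussion and future work}

Theorems~\ref{thm:alg} and~\ref{thm:tight} determine the exponent for certification with an $\NP$ oracle, but not the lower-order factors.

\begin{openproblem}
Can a $\BPP^{\NP}$ algorithm find certificates of size $o(\Cert(f)^2)$?
\end{openproblem}

Since $\Cert(f)\ge\Cert(f,x^\star)$, Theorem~\ref{thm:tight} also shows that $\Cert(f)$ is $\NP^{\NP}$-hard to approximate. We do not address the question of~\cite{BKLST23} whether computing it exactly is $\Pi_3$-hard.

\section{The certification algorithm: Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

Here ``certificate'' means a certificate for $f$ at $x^\star$ unless another point is named. Supersets of certificates are certificates. A set $T$ is a non-certificate exactly when some $y$ has $y_T=x^\star_T$ and $f(y)\ne f(x^\star)$, so one $\NP$ query tests a set.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
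\smallskip
$\textsc{Greedy-Certificate}(f,x^\star)$:

\smallskip
{\bf Given:} A circuit for $f$, a point $x^\star$, and an $\NP$ oracle.\\
{\bf Output:} A certificate for $f$ at $x^\star$.
\begin{enumerate}[itemsep=1pt,topsep=4pt]
\item Set $S\leftarrow\varnothing$.
\item Until $S$ is a certificate, repeat the following round:
\begin{enumerate}[itemsep=1pt,topsep=1pt]
\item Set $T\leftarrow S$. For $i=1,\dots,n$, add $i$ to $T$ unless $T\cup\{i\}$ is a certificate.
\item Add to $S$ every coordinate outside $T$.
\end{enumerate}
\item Return $S$.
\end{enumerate}
\smallskip
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
{\sl Each round adds at most $\Cert(f)$ coordinates.} After step (a), $T$ is not a certificate, but $T\cup\{i\}$ is one for every $i\notin T$. Choose $y$ with $y_T=x^\star_T$ and $f(y)\ne f(x^\star)$. Let $i\notin T$, and let $y^{\oplus i}$ be $y$ with bit $i$ flipped. One of $y$ and $y^{\oplus i}$ agrees with $x^\star$ on $T\cup\{i\}$, and so has value $f(x^\star)$. It is not $y$, so $f(y^{\oplus i})\ne f(y)$. Hence every certificate at $y$ contains every $i\notin T$, and $n-|T|\le\Cert(f,y)\le\Cert(f)$.

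{\sl There are at most $\Cert(f,x^\star)$ rounds.} Fix a smallest certificate $S^\star$. In each round $S\subseteq T$, and $S^\star\not\subseteq T$ because $T$ is not a certificate. So step (b) adds a new element of $S^\star$ to $S$, which can happen at most $|S^\star|$ times. The algorithm therefore halts after $O(n^2)$ tests with a certificate of size at most $\Cert(f)\cdot\Cert(f,x^\star)$.
\end{proof}

\section{Hardness: Proofs of Theorems~\ref{thm:instance} and~\ref{thm:tight}}

We reduce from $\exists\forall$-{\sc Sat}, which is $\NP^{\NP}$-complete~\cite{Sto76,Wra76}: given a circuit $\varphi:\zo^r\times\zo^r\to\zo$, decide whether some $a$ has $\varphi(a,b)=1$ for all $b$. We call such an $a$ a {\sl witness}. By adding dummy variables, we may assume that $r$ exceeds the number of gates of $\varphi$ and any constant we choose.

\paragraph{Parameters.}
Let $m=\lceil 4/\eps\rceil$. Find by trial division a prime $q$ with $(2mr)^m<q\le 2(2mr)^m$, and set
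\[ N=q^m,\qquad K=q^{m-1},\qquad L=N-K. \]
These numbers are $\poly(r)$, so for large $r$ we have $N/2\le L\le N\le 2^r$.

\subsection{Encoding witnesses as sets}

\begin{lemma}\label{lem:code}
There are sets $W(a)\subseteq\F_q^m$ for $a\in\zo^r$, each of size at most $rq$, with the following property. For every $U\subseteq\F_q^m$ with $|U|\le K$, the set $\List(U)=\{a: W(a)\subseteq U\}$ has at most $N/2$ elements and can be computed from $U$ in $\poly(r)$ time.
\end{lemma}

\begin{proof}
The {\sl windows} of $P\in\F_q[X]$ are the points $(P(t),P(t+1),\dots,P(t+m-1))$ for $t\in\F_q$. We first show that at most $N/2$ polynomials of degree less than $r$ have all their windows in $U$.

Let $d=q/(2mr)$. There are at least $d^m>K$ monomials in $Y_0,\dots,Y_{m-1}$ with all exponents less than $d$, so some nonzero $\F_q$-linear combination $Q$ of them vanishes on $U$. Suppose $\deg P<r$ and all windows of $P$ lie in $U$. Then $Q(P(X),\dots,P(X+m-1))$ has degree less than $mdr<q$ and vanishes on $\F_q$, so it is the zero polynomial.

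Let $\alpha$ be a root of $X^q-X-1$ in an extension of $\F_q$. Then $\alpha^{q^i}=\alpha+i$, and hence $P(\alpha)^{q^i}=P(\alpha+i)$, for all $i\ge0$. It follows that $P(\alpha)$ is a root of
\[ R(Y)=Q\big(Y,Y^q,\dots,Y^{q^{m-1}}\big). \]
The exponents in $Q$ are less than $q$, so distinct monomials of $Q$ give distinct powers of $Y$, and $R\ne0$. Also $\deg R<mdq^{m-1}\le N/2$. Finally, $P(\alpha)$ determines $P$, since it determines the values of $P$ at the $q\ge r$ points $\alpha+i$. This proves the claimed bound.

For a string $a$ of length $s\le r$, let $P_a(X)=a_1+a_2X+\dots+a_sX^{s-1}$, and let $W(a)$ consist of the windows of $P_{a'}$ for all nonempty prefixes $a'$ of $a$. Then $|W(a)|\le rq$. By the bound above, for each $s$ at most $N/2$ strings of length $s$ have $W(a)\subseteq U$. Each of them extends such a string of length $s-1$. We can therefore list them for $s=1,\dots,r$ in turn, by testing both extensions of every string on the previous list.
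\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem:reduction}
From $\varphi$ one can construct in polynomial time a circuit for a function $g:\zo^n\to\zo$, with $n\le q^{m+1}$ and $g(0^n)=1$, such that:
\begin{enumerate}[noitemsep]
\item If $\varphi$ has a witness, then $\Cert(g,z)\le q^2$ for every $z\in g^{-1}(1)$.
\item If $\varphi$ has no witness, then $\Cert(g,0^n)>K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The input consists of $N$ {\sl cells} indexed by $\F_q^m$, each with $4r+1$ bits, so $n=(4r+1)N\le q^{m+1}$. The first bit of a cell is its {\sl flag}, and the cell is {\sl live} if its flag is $1$. The other bits of cell $u$ form four $r$-bit fields:
\[ \text{a counter } j(u)\in\Z_L,\qquad \text{a pointer } \nxt(u)\in\F_q^m,\qquad \text{two strings } a(u),b(u)\in\zo^r. \]
The counter is read modulo $L$, and the pointer is read modulo $N$ and written in base $q$. Since $N\le2^r$, all values can occur.

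Arrange $\zo^r$ clockwise on a circle in lexicographic order. Let $(a,a')$ denote the open clockwise arc from $a$ to $a'$, which consists of all points other than $a$ when $a=a'$. A live cell $u$, with $v=\nxt(u)$, is {\sl valid} if
\begin{enumerate}[label=(\roman*),noitemsep]
\item $v$ is live and $j(v)=j(u)+1$ in $\Z_L$;
\item $\varphi(a(u),b(u))=0$; and
\item $W(c)$ contains a live cell for every $c$ in the arc $(a(u),a(v))$.
\end{enumerate}
Define $g(z)=0$ if $z$ has at least one live cell and all its live cells are valid, and $g(z)=1$ otherwise. In particular $g(0^n)=1$.

\paragraph{Computing $g$.}
Output $1$ if no cell is live or some live cell violates (i) or (ii). Otherwise, following pointers from a live cell visits $L$ live cells with distinct counters. So the set $U$ of cells that are not live has size at most $K$. Condition (iii) says that the arc avoids $\List(U)$, and we can check this by Lemma~\ref{lem:code}. This polynomial-time procedure converts into the required circuit.

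\paragraph{$\varphi$ has a witness $a^\star$.}
We claim that $g(z)=0$ forces a live cell in $W(a^\star)$. Let $u$ be a live cell that minimizes the clockwise distance from $a(u)$ to $a^\star$, and let $v=\nxt(u)$. By (ii), $a(u)\ne a^\star$. By (i), $v$ is live, so the choice of $u$ puts $a^\star$ in the arc $(a(u),a(v))$. Now (iii) gives the claim.

Let $g(z)=1$. If $z$ has no live cell, then by the claim the flags of $W(a^\star)$ are a certificate at $z$. Otherwise some live cell $u$ is invalid. Take all bits of $u$ and $\nxt(u)$, and if (iii) fails for some $c$, also the flags of $W(c)$ for one such $c$. Fixing these bits keeps $u$ live and invalid, so they form a certificate. In both cases its size is at most $2(4r+1)+rq\le q^2$.

\paragraph{$\varphi$ has no witness.}
Let $S$ be any set of at most $K$ coordinates. Choose a set $U$ of exactly $K$ cells that includes every cell meeting $S$, and call the other cells $u_0,\dots,u_{L-1}$. Since $|\List(U)|\le N/2\le L\le 2^r$, we can choose distinct strings $a_0,\dots,a_{L-1}$, in clockwise order, that include all of $\List(U)$. For each $j$ choose $b_j$ with $\varphi(a_j,b_j)=0$.

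Define $z$ to be zero on the cells of $U$, and make each $u_j$ live with fields $(j,u_{j+1},a_j,b_j)$, where indices are taken modulo $L$. Conditions (i) and (ii) hold by construction. Condition (iii) holds because no $c$ in an arc $(a_j,a_{j+1})$ lies in $\List(U)$. Thus $g(z)=0$ although $z$ agrees with $0^n$ on $S$, so $S$ is not a certificate at $0^n$.
\end{proof}

\subsection{Putting it all together}

Let $g$ be given by Lemma~\ref{lem:reduction}, and recall that $(m+1)\eps\ge4$.

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
Output $g$, $x^\star=0^n$, and $k=q^2$. If $\varphi$ has a witness, then $\Cert(g,0^n)\le k$. If it has none, then $\Cert(g,0^n)>q^{m-1}\ge q^{2+(m+1)(1-\eps)}\ge k\cdot n^{1-\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $f$ be the AND of $K$ copies of $g$ on disjoint variables, let $x^\star$ be the all-zero input, and let $k=q^{m+1}$.

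Suppose $\varphi$ has a witness. A $0$-input of $f$ is certified by the $n\le k$ variables of one copy that evaluates to $0$. A $1$-input is certified by $q^2$ variables from each copy, and $Kq^2=k$. Hence $\Cert(f)\le k$.

Suppose $\varphi$ has no witness. A certificate for $f$ at $x^\star$ must contain a certificate for every copy at $0^n$, since otherwise changing that copy alone would make $f$ zero. Its size therefore exceeds $K^2=q^{2m-2}\ge q^{(m+1)(2-\eps)}=k^{2-\eps}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Suppose such an algorithm exists, where we may take $\eps<1$. Run it on the instances of Theorem~\ref{thm:tight} for $\eps/2$, and accept if its output is a certificate of size at most $k^{2-\eps/2}$. We never accept a NO instance. On a YES instance, the output is w.h.p.\ a certificate of size $O(k^{2-\eps})$. This is at most $k^{2-\eps/2}$, since $k\ge r$ can be made larger than any constant. So $\exists\forall$-{\sc Sat} lies in $\BPP^{\NP}$.
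\end{proof}

\end{document}
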